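\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{hypM}{Hypothesis M}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Res}{\mathop{\operatorname{Res}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title[Variance for the cubic moment]{Large values of symmetric cube $L$-functions and the variance for the cubic moment of Hecke--Maass cusp forms}
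\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum variance, cubic moment, symmetric cube, large values, moments of $L$-functions.}
\subjclass[2020]{11F12, 11F67, 11F72, 58J51}

\begin{abstract}
We prove that $\sum_{t_\phi\le T}|\langle 1,\phi^3\rangle|^2\ll T^{16/43+\varepsilon}$, where $\phi$ runs over the Hecke--Maass cusp forms for $\SL_2(\mathbb Z)$, and we give corresponding bounds in short spectral intervals. Huang and Li obtained the exponent $4/5$, and combining their work with a recent first moment of Huang and S\"odergren gives $4/9$. Both of these use that $\sym^3\phi$ determines $\phi$. Our bound does not, and if this is granted our exponent becomes $7/20$. The proof rests on a large values estimate for $L(1/2,\sym^3\phi)$ with the strength of a ninth moment, together with the Lindel\"of-on-average bound for the fifth moment of $L(1/2,\phi)$.
\end{abstract}

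\maketitle
\tableofcontents

\section{Introduction}
The random wave model predicts that high energy eigenfunctions on a hyperbolic surface have Gaussian values. Let $\X=\SL_2(\mathbb Z)\backslash\mathbb H$, with the measure $\mathrm d\mu=y^{-2}\mathrm dx\,\mathrm dy$ and the associated inner product. Let $\phi$ run over a real orthonormal basis of Hecke--Maass cusp forms on $\X$, with Laplace eigenvalues $1/4+t_\phi^2$. In terms of moments the prediction reads as follows.

\begin{conjecture}
Let $\psi\in\mathcal C_c^\infty(\X)$, and let $c_n$ be the $n$-th moment of a standard Gaussian. Then
\[
\langle\psi,\phi^n\rangle\longrightarrow c_n\vol(\X)^{-n/2}\langle\psi,1\rangle\qquad\text{as }t_\phi\to\infty.
\]
\end{conjecture}

We are concerned with $n=3$. Watson \cite{Watson} showed that $\langle1,\phi^3\rangle\ll t_\phi^{-1/6+\varepsilon}$. Huang \cite{Huang} proved the conjecture for $n=3$ with a power saving, and the exponent $1/6$ for general $\psi$ is due to Guo \cite{Guo}; see also Wang and Zhang \cite{WZ}. Much faster decay can be proved on average over $\phi$.

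\subsection{The variance for the cubic moment}
For $1\le\Delta\le T$ put
\[
\mathcal V(T,\Delta)=\sum_{T\le t_\phi\le T+\Delta}|\langle1,\phi^3\rangle|^2 .
\]
Odd forms contribute nothing. For even forms, Watson's formula gives (see \cite[\S1.1]{HL})
\begin{equation}\label{eq:Watson}
|\langle1,\phi^3\rangle|^2=t_\phi^{-2+o(1)}L(1/2,\sym^3\phi)L(1/2,\phi)^2 .
\end{equation}
Both central values are nonnegative \cite{LR,KaS}. The Lindel\"of hypothesis implies $\mathcal V(T,\Delta)\ll T^{-1+\varepsilon}\Delta$. Huang and Li \cite[Theorem 1.1]{HL} gave the bounds
\begin{equation}\label{eq:HL}
\mathcal V(T,\Delta)\ll_\varepsilon
\begin{cases}
T^{-1/7+\varepsilon}\Delta^{7/8},&1\le\Delta\le T^{1/3},\\
T^{-1/4+\varepsilon}\Delta^{5/4},&T^{1/3}<\Delta\le T^{3/7},\\
T^{-1/10+\varepsilon}\Delta^{9/10},&T^{3/7}<\Delta\le T.
\end{cases}
\end{equation}
Their tool is a large sieve inequality for symmetric cubes, which yields in particular
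\begin{equation}\label{eq:tenth}
\sum_{T\le t_\phi\le2T}L(1/2,\sym^3\phi)^{10}\ll T^{10+\varepsilon}.
\end{equation}

Recently Huang and S\"odergren \cite[Theorem 1.1]{HS} proved that, for fixed $0<\delta<1/8$ and $T^{3/4+\delta}\le M\le T^{1-\delta}$,
\[
\sum_\phi e^{-(t_\phi-T)^2/M^2}\frac{L(1/2,\sym^3\phi)}{L(1,\sym^2\phi)}=\frac{\sqrt\pi}{3}TM+O\Big(\frac{T^{5/2+\varepsilon}}{M}\Big).
\]
By nonnegativity and $L(1,\sym^2\phi)\ll t_\phi^\varepsilon$, this implies
\begin{equation}\label{eq:HS}
\sum_{T\le t_\phi\le T+\Delta}L(1/2,\sym^3\phi)\ll T^{1+\varepsilon}(\Delta+T^{3/4})\qquad(1\le\Delta\le T).
\end{equation}
They applied it to the first absolute moment of $\langle1,\phi^3\rangle$. It also improves \eqref{eq:HL}. Indeed, H\"older's inequality with \eqref{eq:HS}, \eqref{eq:tenth} and the fourth moment of $L(1/2,\phi)$, taken with weights $4/9$, $1/18$ and $1/2$, gives
\begin{equation}\label{eq:49}
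\mathcal V(T,T)\ll T^{4/9+\varepsilon}.
\end{equation}
We take \eqref{eq:49} as the bound to be beaten.

One point needs care. The proof of the large sieve in \cite[\S2.2]{HL} uses that $\sym^3\phi$ determines $\phi$. We know no proof of this for Maass forms, since Ramakrishnan's theorem \cite{Ram} leaves open an exceptional case of icosahedral type. What the arguments for \eqref{eq:HL}, \eqref{eq:tenth} and \eqref{eq:49} require is the following.

\begin{hypM}
For every $\phi$, the number of $\phi'$ with $\sym^3\phi'\cong\sym^3\phi$ is $O_\varepsilon(t_\phi^\varepsilon)$.
\end{hypM}

Such forms have $t_{\phi'}=t_\phi$, so this would follow from the expected simplicity of the cuspidal spectrum. Our main result does not depend on it.

\begin{theorem}\label{thm:Var}
Unconditionally, we have
\[
\mathcal V(T,\Delta)\ll_\varepsilon
\begin{cases}
T^{-\frac{15}{124}+\varepsilon}\Delta^{\frac{14}{31}},&\text{if }T^{1/3}\le\Delta\le T^{3/4},\\
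T^{-\frac4{19}+\varepsilon}\Delta^{\frac{11}{19}},&\text{if }T^{3/4}<\Delta\le T^{37/40},\\
T^{-\frac{11}{43}+\varepsilon}\Delta^{\frac{27}{43}},&\text{if }T^{37/40}<\Delta\le T.
\end{cases}
\]
In particular,
\[
\sum_{t_\phi\le T}|\langle1,\phi^3\rangle|^2\ll_\varepsilon T^{\frac{16}{43}+\varepsilon}.
\]
\end{theorem}

Here $16/43=0.372\ldots$. For $\Delta\le T^{1/3}$ the theorem gives $T^{11/372+\varepsilon}$ by positivity, so it improves \eqref{eq:HL} for all $\Delta\ge T^{1/5}$. On the same footing as \cite{HL}, we improve \eqref{eq:HL} for every $\Delta$.

\begin{theorem}\label{thm:VarM}
Under Hypothesis M, we have
\[
\mathcal V(T,\Delta)\ll_\varepsilon
\begin{cases}
T^{-\frac{13}{84}+\varepsilon}\Delta^{\frac23},&\text{if }1\le\Delta< T^{1/3},\\
T^{-\frac5{28}+\varepsilon}\Delta^{\frac12},&\text{if }T^{1/3}\le\Delta\le T^{3/4},\\
T^{-\frac15+\varepsilon}\Delta^{\frac{19}{35}},&\text{if }T^{3/4}<\Delta\le T^{7/8},\\
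T^{-\frac14+\varepsilon}\Delta^{\frac35},&\text{if }T^{7/8}<\Delta\le T.
\end{cases}
\]
In particular, $\mathcal V(T,T)\ll_\varepsilon T^{7/20+\varepsilon}$.
\end{theorem}

We do not reach the conjectured bound $\mathcal V(T,T)\ll T^\varepsilon$. For smaller moments we do obtain the bound that the Lindel\"of hypothesis predicts. The case $p=1$ is due to Huang and S\"odergren \cite{HS}.

\begin{corollary}\label{cor:p}
For $0<p\le10/7$, we have unconditionally
\[
\sum_{T\le t_\phi\le2T}|\langle1,\phi^3\rangle|^p\ll_\varepsilon T^{2-p+\varepsilon}.
\]
\end{corollary}

\subsection{Large values and moments of $L$-functions}
The theorems above follow from \eqref{eq:HS}, known short moments of $L(1/2,\phi)$, and two further estimates.

\begin{theorem}\label{thm:LV}
Let $1\le\Delta\le T$ and $W\ge1$. The number of distinct representations $\sym^3\phi$ with $\phi$ even, $T\le t_\phi\le T+\Delta$ and $L(1/2,\sym^3\phi)\ge W$ is
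\[
\ll_\varepsilon\frac{T^{8+\varepsilon}}{W^8}\Big(1+\frac\Delta W\Big).
\]
\end{theorem}

For $\Delta=T$ this bounds the ninth moment over distinct lifts by $T^{9+\varepsilon}$, to be compared with \eqref{eq:tenth}. As in \cite{DK,HL}, we pass by duality to $\GL(4)\times\GL(4)$ $L$-functions and apply the functional equation. We do not estimate the dual sum trivially, but bound it by the same large sieve norm at another length. This step follows Young \cite{Young}, and is related to the reflection and subdivision arguments of Huxley and Jutila \cite{Jut}. The additional observation is that $L(1/2,\sym^3\phi)$ is itself an efficient amplifier on the set where it is large. Multiplying the dual sum by it gives an inequality in which the unknown norm appears on both sides, with a power saving on the right.

\begin{theorem}\label{thm:fifth}
We have
\[
\sum_{T\le t_\phi\le2T}L(1/2,\phi)^5\ll_\varepsilon T^{2+\varepsilon}.
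\]
\end{theorem}

Fifth moments were bounded by K{\i}ral and Young \cite{KY} and by Blomer and Khan \cite{BK} in the level aspect, and by Khan \cite{Khan} in the weight aspect. Khan's bound is $T^{2+2\vartheta+\varepsilon}$, where $\vartheta=7/64$ is the exponent towards Selberg's eigenvalue conjecture. We need the bound for Maass forms and without this loss, so we include a proof. It follows the plan of those papers, in which a twisted fourth moment is turned into a spectral sum whose level is the twist. To control the exceptional eigenvalues we iterate the level switching of Deshouillers and Iwaniec \cite[\S8]{DI}, and shorten the Dirichlet polynomial by the functional equation at each step. The recursion is in the spirit of Heath-Brown \cite{HB}.

\subsection{Structure of the paper and notation}
In \S\ref{sec:LS} we prove a recursive large sieve inequality. In \S\ref{sec:LV} we prove Theorem \ref{thm:LV}, and deduce Theorems \ref{thm:Var} and \ref{thm:VarM} and Corollary \ref{cor:p} assuming Theorem \ref{thm:fifth}. The exceptional spectrum is treated in \S\ref{sec:prelim}, and Theorem \ref{thm:fifth} is proved in \S\ref{sec:fifth}.

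The parameter $T$ is large, and all lengths and levels are $T^{O(1)}$. The letter $\varepsilon$ denotes an arbitrarily small positive number which may change from line to line. We write $A\lle B$ for $A\ll_\varepsilon T^\varepsilon B$, and $n\sim N$ for $N\le n<2N$. A quantity is \emph{negligible} if it is $O(T^{-A})$ with $A$ as large as we please. A smooth function supported on $x_i\asymp X_i$ is \emph{inert} if $x^{j}\partial^{j}w\ll_jT^{\varepsilon(1+|j|)}$ for every multi-index $j$. Finally $e(x)=e^{2\pi ix}$, $\tau$ is the divisor function, and $\|a\|$ is the $\ell^2$-norm of a sequence.

\section{A recursive large sieve for symmetric cubes}\label{sec:LS}
\subsection{The Rankin--Selberg $L$-function}
Let $\phi$ be even. Then $\Pi_\phi=\sym^3\phi$ is a self-dual cuspidal representation of $\GL(4)$ of level one, with archimedean parameters $\pm it_\phi,\pm3it_\phi$; see \cite{KS} and \cite[Lemma 2.1]{HS}. For $\bn=(n_1,n_2,n_3,n_4)\in\mathbb N^4$ put
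\[
|\bn|=n_1n_2^2n_3^3n_4^4,\qquad A_\phi(\bn)=\lambda_{\sym^3\phi}(n_1,n_2,n_3)\in\mathbb R .
\]
Then $L(s,\Pi_\phi)=\sum_mA_\phi(m,1,1,1)m^{-s}$, and the Hecke relation \cite[Chapter 9]{Gol} reads
\begin{equation}\label{eq:Hecke4}
A_\phi(m,1,1,1)A_\phi(\bn)=\sum_{\substack{c_0c_1c_2c_3=m\\c_1\mid n_1,\ c_2\mid n_2,\ c_3\mid n_3}}A_\phi\Big(\frac{n_1c_0}{c_1},\frac{n_2c_1}{c_2},\frac{n_3c_2}{c_3},n_4c_3\Big).
\end{equation}
Each index $\mathbf k$ on the right has $|\mathbf k|=m|\bn|$.

For two even forms the series
\[
L(s,\Pi_\phi\times\Pi_{\phi'})=\sum_\bn A_\phi(\bn)A_{\phi'}(\bn)|\bn|^{-s}
\]
converges absolutely for $\Re s>1$. It is entire if $\Pi_\phi\not\cong\Pi_{\phi'}$, and otherwise has only a simple pole at $s=1$. It has polynomial growth in vertical strips and satisfies \cite[Chapter 12]{Gol}
\begin{equation}\label{eq:FE}
L(s,\Pi_\phi\times\Pi_{\phi'})=\gamma(s;t_\phi,t_{\phi'})L(1-s,\Pi_\phi\times\Pi_{\phi'}),
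\end{equation}
where
\[
\gamma(s;t,t')=\prod_{a\in\{1,3\}}\prod_{b\in\{\pm1,\pm3\}}g_s(at+bt'),\qquad g_s(x)=\pi^{2s-1}\prod_\pm\frac{\Gamma(\frac{1-s\pm ix}2)}{\Gamma(\frac{s\pm ix}2)}.
\]
The function $\gamma$ is holomorphic for $\sigma=\Re s<1$. For $|\sigma|\le1/2$ and real $x$, Stirling's formula gives
\begin{equation}\label{eq:Stirling}
g_s^{(j)}(x)\ll(1+|s|)^{O(1)}(1+|x|)^{1-2\sigma-j}\qquad(j=0,1,2).
\end{equation}
By Li \cite{Li}, for $t_\phi\ll T$ we have
\begin{equation}\label{eq:Li}
L(1+\varepsilon,\Pi_\phi\times\Pi_\phi)\lle1,\qquad\Res_{s=1}L(s,\Pi_\phi\times\Pi_\phi)\lle1 .
\end{equation}

\subsection{The recursive inequality}
Let $1\le U\le T$, let $I\subset[T,2T]$ be an interval of length at most $U$, and put
\[
\mathfrak q=T^6U^2 .
\]
Let $\mathcal S$ be a set of even forms with $t_\phi\in I$ whose lifts $\Pi_\phi$ are pairwise distinct. Let $D(N)$ be the least number such that
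\[
\sum_{\phi\in\mathcal S}\Big|\sum_{|\bn|\le N}a_\bn A_\phi(\bn)\Big|^2\le D(N)\|a\|^2
\]
for all sequences $a$. Thus $D(N)$ is the square of the operator norm of the matrix $(A_\phi(\bn))_{\phi\in\mathcal S,\,|\bn|\le N}$, and $D(1)=|\mathcal S|\ll T^2$.

\begin{lemma}\label{lem:mult}
Let $0\le\sigma\le1/2$. Multiplying the entries of an $\mathcal S\times\mathcal S$ matrix by $\gamma(s;t_\phi,t_{\phi'})$ multiplies its operator norm by a factor $\lle(1+|s|)^{O(1)}\mathfrak q^{1-2\sigma}$.
\end{lemma}

\begin{proof}
Multiplying the entries by $e(\xi(at_\phi+bt_{\phi'}))$ preserves the norm, since it amounts to multiplying on both sides by diagonal unitary matrices. By Fourier inversion, multiplying them by $F(at_\phi+bt_{\phi'})$ costs at most a factor $\|\widehat F\|_1$. If $F$ is supported on a set of measure $O(Y)$ and $F^{(j)}\ll AY^{-j}$ for $j\le2$, then $\|\widehat F\|_1\ll A$.

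Six of the eight linear forms $x=at+bt'$ satisfy $T\le|x|\le12T$ on $I\times I$. After a smooth cutoff, \eqref{eq:Stirling} shows that each costs $(1+|s|)^{O(1)}T^{1-2\sigma}$. The other two, $t-t'$ and $3(t-t')$, satisfy $|x|\le3U$. For these we split $g_s$ smoothly into $O(\log2U)$ pieces with $1+|x|\asymp2^j\ll U$. Since $\sigma\le1/2$, each piece costs $(1+|s|)^{O(1)}U^{1-2\sigma}$.
\end{proof}

\begin{proposition}\label{prop:reflect}
For $N\ge1$, we have
\[
D(N)\lle N+\sup_{1\le M\le T^{40}}\min\Big\{\Big(\frac NM\Big)^{1/2},\frac{\mathfrak q}M\Big\}D(M).
\]
\end{proposition}

\begin{proof}
The function $e^{-x/N}-e^{-2x}$ is positive for $x>0$ and is $\gg1$ on $[1,N]$. Its Mellin transform $\Omega(s)=\Gamma(s)(N^s-2^{-s})$ is holomorphic for $\sigma>-1$. By duality, $D(N)$ is bounded by a constant times the operator norm of the matrix with entries
\[
\sum_\bn A_\phi(\bn)A_{\phi'}(\bn)\big(e^{-|\bn|/N}-e^{-2|\bn|}\big)=\frac1{2\pi i}\int_{(2)}\Omega(s)L(s,\Pi_\phi\times\Pi_{\phi'})\dd s .
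\]
Move the contour to $\sigma=-1/2$. Since the lifts are distinct, the residues at $s=1$ form a diagonal matrix, which has norm $\lle N$ by \eqref{eq:Li}. By \eqref{eq:FE}, the remaining integral is
\[
\frac1{2\pi i}\int_{(-1/2)}\Omega(s)\gamma(s;t_\phi,t_{\phi'})\sum_\bn A_\phi(\bn)A_{\phi'}(\bn)|\bn|^{s-1}\dd s .
\]
By \eqref{eq:Stirling}, \eqref{eq:Li} and Cauchy--Schwarz, the terms with $|\bn|>T^{40}$ contribute $\lle\mathfrak q^2T^{-20}\le T^{-4}$ to each entry, and so $O(1)$ to the norm.

Split the other terms into $O(\log T)$ blocks $M/2<|\bn|\le M$ with $1\le M\le T^{40}$. For each block we may move the contour to either $\sigma=0$ or $\sigma=1/2$. The matrix with entries
\[
\sum_{M/2<|\bn|\le M}A_\phi(\bn)A_{\phi'}(\bn)|\bn|^{s-1}
\]
has norm $\ll M^{\sigma-1}D(M)$. By Lemma \ref{lem:mult} and the exponential decay of $\Gamma(s)$, the block contributes $\lle N^\sigma\mathfrak q^{1-2\sigma}M^{\sigma-1}D(M)$. We take the better of the two values of $\sigma$.
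\end{proof}

\section{Large values of symmetric cube $L$-functions}\label{sec:LV}
\subsection{Proof of Theorem \ref{thm:LV}}
Fix a small $\eta>0$. If $W\le T^{3/4+\eta}$, the trivial bound $T^2\le T^{8+8\eta}W^{-8}$ suffices. By the convexity bound $L(1/2,\Pi_\phi)\lle T$, the case $W>T$ follows from the case $W=T$. So we assume
\[
T^{3/4+\eta}\le W\le T .
\]
Cover $[T,T+\Delta]$ by $O(1+\Delta/W)$ intervals $I\subset[T,2T]$ of length at most $U=W$. For one such interval, let $\mathcal S$ contain one form for each lift that is to be counted. It suffices to prove
\begin{equation}\label{eq:goal}
|\mathcal S|\lle T^8W^{-8}.
\end{equation}
Here $\mathfrak q=T^6W^2$. Put $X=T^{2+\varepsilon}$.

\begin{lemma}\label{lem:length}
For $1\le M\le T^{40}$, we have $D(M)\lle W^{-2}D(MX)$.
\end{lemma}

\begin{proof}
The analytic conductor of $L(1/2,\Pi_\phi)$ is $\asymp T^4$. By the approximate functional equation \cite[Theorem 5.3]{IK} with the weight $e^{u^2}$, every $\phi\in\mathcal S$ satisfies
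\[
W^2\lle\int_{|v|\le\log T}|P_v(\phi)|^2\dd v,\qquad P_v(\phi)=\sum_{m\le X}\frac{A_\phi(m,1,1,1)}{m^{1/2+\varepsilon+iv}}.
\]
Let $F(\phi)=\sum_{|\bn|\le M}a_\bn A_\phi(\bn)$. By \eqref{eq:Hecke4},
\[
P_v(\phi)F(\phi)=\sum_{|\mathbf k|\le MX}b_{\mathbf k}(v)A_\phi(\mathbf k)
\]
with coefficients independent of $\phi$. Each pair $(m,\bn)$ produces $\lle1$ terms. Each $\mathbf k$ arises from $\lle1$ pairs, because $m|\bn|=|\mathbf k|$. So Cauchy--Schwarz gives $\|b(v)\|^2\lle\|a\|^2\sum_mm^{-1-2\varepsilon}\lle\|a\|^2$. Therefore
\[
W^2\sum_{\phi\in\mathcal S}|F(\phi)|^2\lle\int_{|v|\le\log T}\sum_{\phi\in\mathcal S}|P_v(\phi)F(\phi)|^2\dd v\lle D(MX)\|a\|^2 .\qedhere
\]
\end{proof}

Put $N_0=X^4$, so that $N_0\ge\mathfrak q$, and define
\[
\kappa(M)=\min\Big\{\Big(\frac{N_0}M\Big)^{1/2},\frac{\mathfrak q}M\Big\},\qquad B=\sup_{1\le M\le T^{40}}\kappa(M)D(M)<\infty .
\]
Proposition \ref{prop:reflect} gives
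\begin{equation}\label{eq:DB}
D(N)\lle N+\big(1+(N/N_0)^{1/2}\big)B .
\end{equation}
We now bound $B$ in terms of itself. Let $1\le M\le T^{40}$. If $MX\ge N_0$, then Lemma \ref{lem:length} and \eqref{eq:DB} give
\[
\kappa(M)D(M)\lle\frac{\kappa(M)}{W^2}\Big(MX+\Big(\frac{MX}{N_0}\Big)^{1/2}B\Big)\le\frac{\mathfrak qX}{W^2}+\frac{X^{1/2}}{W^2}B\lle T^8+\frac T{W^2}B .
\]
If $MX<N_0$, then
\[
\kappa(M)\le X^{1/2}\Big(\frac{N_0}{MX}\Big)^{1/2}\le X^{1/2}\,\frac{N_0}{\mathfrak q}\,\kappa(MX),
\]
and Lemma \ref{lem:length} gives
\[
\kappa(M)D(M)\lle\frac{X^{1/2}N_0}{\mathfrak qW^2}\,\kappa(MX)D(MX)\lle\frac{T^3}{W^4}B .
\]
Since $T/W^2\le T^3/W^4\le T^{-4\eta}$, we have shown that $B\lle T^8+T^{-4\eta}B$. Taking $\varepsilon$ small in terms of $\eta$, we conclude that $B\lle T^8$. Hence $D(N_0)\lle T^8$ by \eqref{eq:DB}. Four applications of Lemma \ref{lem:length} now give
\[
|\mathcal S|=D(1)\lle W^{-8}D(X^4)\lle T^8W^{-8}.
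\]
This proves \eqref{eq:goal} and Theorem \ref{thm:LV}.\qed

\subsection{Proof of Theorem \ref{thm:Var}}
We use the bounds of Ivi\'c \cite{Ivic} and of Jutila and Motohashi \cite{JM}:
\begin{equation}\label{eq:34}
\sum_{T\le t_\phi\le T+\Delta}L(1/2,\phi)^k\lle T\Delta\qquad\text{for }k=3,\ \Delta\ge1\quad\text{and for }k=4,\ \Delta\ge T^{1/3}.
\end{equation}
For powers of two $W,V\ge1$, let $R$ be the number of even $\phi$ with
\[
T\le t_\phi\le T+\Delta,\qquad1+L(1/2,\sym^3\phi)\sim W,\qquad1+L(1/2,\phi)\sim V .
\]
There are $O(\log^2T)$ nonempty classes, so \eqref{eq:Watson} gives
\begin{equation}\label{eq:dyadic}
\mathcal V(T,\Delta)\lle T^{-2}\max_{W,V}RWV^2 .
\end{equation}
By Weyl's law $R\ll T\Delta$. Hence \eqref{eq:HS}, \eqref{eq:34} and Theorem \ref{thm:fifth} imply
\begin{equation}\label{eq:constraints}
\begin{gathered}
RW\lle T(\Delta+T^{3/4}),\qquad RV^3\lle T\Delta,\qquad RV^5\lle T^2,\\
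RV^4\lle T\Delta\quad\text{if }\Delta\ge T^{1/3}.
\end{gathered}
\end{equation}
Forms with the same symmetric cube have the same spectral parameter. By the cubic moment \eqref{eq:34} in a unit interval, each lift therefore occurs $\lle T/V^3$ times among the $R$ forms. So Theorem \ref{thm:LV} gives
\begin{equation}\label{eq:joint}
RW^8V^3\lle T^9(1+\Delta/W).
\end{equation}

Suppose first that $T^{1/3}\le\Delta\le T^{3/4}$. Then $RW^8V^3\lle T^9$. This follows from \eqref{eq:joint} if $W\ge\Delta$, and from $RV^3\lle T\Delta$ if $W<\Delta$. Hence
\[
RWV^2=(RW)^{\frac{15}{31}}(RW^8V^3)^{\frac2{31}}(RV^4)^{\frac{14}{31}}\lle T^{\frac{233}{124}}\Delta^{\frac{14}{31}}.
\]
Now suppose that $\Delta>T^{3/4}$. If $W\ge\Delta$, then
\[
RWV^2=(RW)^{\frac{11}{19}}(RW^8V^3)^{\frac1{19}}(RV^5)^{\frac7{19}}\lle T^{\frac{34}{19}}\Delta^{\frac{11}{19}}.
\]
If $W<\Delta$, then $RW^9V^3\lle T^9\Delta$, and
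\[
RWV^2=(RW)^{\frac{25}{43}}(RW^9V^3)^{\frac2{43}}(RV^5)^{\frac{16}{43}}\lle T^{\frac{75}{43}}\Delta^{\frac{27}{43}}.
\]
The first of the last two bounds is the larger one exactly when $\Delta\le T^{37/40}$. Theorem \ref{thm:Var} now follows from \eqref{eq:dyadic}.\qed

\subsection{Proofs of Theorem \ref{thm:VarM} and Corollary \ref{cor:p}}
Under Hypothesis M we may replace \eqref{eq:joint} by $RW^8\lle T^8(1+\Delta/W)$. This gives $RW^8\lle T^8$ if $W\ge\Delta$. The same bound holds if $W<\Delta\le T^{7/8}$, by the first inequality in \eqref{eq:constraints}. In these cases we use
\begin{align*}
RWV^2&=(RW)^{\frac5{21}}(RW^8)^{\frac2{21}}(RV^3)^{\frac23}\lle T^{\frac{155}{84}}\Delta^{\frac23}&&(\Delta<T^{1/3}),\\
RWV^2&=(RW)^{\frac37}(RW^8)^{\frac1{14}}(RV^4)^{\frac12}\lle T^{\frac{51}{28}}\Delta^{\frac12}&&(T^{1/3}\le\Delta\le T^{3/4}),\\
RWV^2&=(RW)^{\frac{19}{35}}(RW^8)^{\frac2{35}}(RV^5)^{\frac25}\lle T^{\frac95}\Delta^{\frac{19}{35}}&&(\Delta>T^{3/4}).
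\end{align*}
In the remaining case $\Delta>T^{7/8}$ and $W<\Delta$. Then $RW^9\lle T^8\Delta$, and
\[
RWV^2=(RW)^{\frac{11}{20}}(RW^9)^{\frac1{20}}(RV^5)^{\frac25}\lle T^{\frac74}\Delta^{\frac35}.
\]
Since $T^{9/5}\Delta^{19/35}\le T^{7/4}\Delta^{3/5}$ for $\Delta\ge T^{7/8}$, Theorem \ref{thm:VarM} follows.

For the corollary it suffices, by H\"older's inequality, to take $p=10/7$. By \eqref{eq:Watson}, \eqref{eq:HS} and Theorem \ref{thm:fifth},
\[
\sum|\langle1,\phi^3\rangle|^{\frac{10}7}\lle T^{-\frac{10}7}\Big(\sum L(1/2,\sym^3\phi)\Big)^{\frac57}\Big(\sum L(1/2,\phi)^5\Big)^{\frac27}\lle T^{2-\frac{10}7},
\]
where the sums run over $T\le t_\phi\le2T$.\qed

\section{Preliminaries on the fifth moment}\label{sec:prelim}
\subsection{The Kuznetsov formula}
Let $\{u_j\}$ be an orthonormal basis of Maass cusp forms for $\Gamma_0(q)$, with spectral parameters $t_j$. For $\mathfrak a\in\{\infty,0\}$, let $\rho_{j\mathfrak a}(n)$ be the coefficient of $\sqrt yK_{it_j}(2\pi|n|y)e(nx)$ in the Fourier expansion of $u_j$ at $\mathfrak a$. The scaling matrix at $0$ is the Fricke involution. The Kloosterman sums attached to these cusps are
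\[
S_{\infty\infty}(m,n;cq)=S(m,n;cq),\qquad S_{\infty0}(m,n;c\sqrt q)=S(m\bar q,n;c)\quad\text{for }(c,q)=1 .
\]
For $\psi\in\mathcal C_c^\infty(0,\infty)$ and $m,n\ge1$, the Kuznetsov formula (\cite[Theorem 1]{DI}, \cite[Chapter 16]{IK}) states that
\begin{equation}\label{eq:Kuz}
\sum_r\frac{S_{\infty\mathfrak a}(m,\pm n;r)}r\psi\Big(\frac{4\pi\sqrt{mn}}r\Big)=\sum_j\frac{\overline{\rho_{j\infty}(m)}\rho_{j\mathfrak a}(\pm n)}{\cosh\pi t_j}\psi^\pm(t_j)+\cdots .
\end{equation}
Here $r$ runs over the moduli above. The dots stand for the analogous contribution of the Eisenstein series and, for the sign $+$ only, of the holomorphic cusp forms. The transforms are
\[
\psi^+(t)=\frac{\pi i}{2\sinh\pi t}\int_0^\infty\big(J_{2it}(x)-J_{-2it}(x)\big)\psi(x)\frac{\mathrm dx}x,\quad
\psi^-(t)=2\cosh\pi t\int_0^\infty K_{2it}(x)\psi(x)\frac{\mathrm dx}x .
\]

We call $u_j$ exceptional if $t_j=i\theta_j$ with $\theta_j>0$. By Selberg's theorem $\theta_j\le1/4$. For $X\ge1$ put
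\[
E_q(a;X)=\sum_{u_j\text{ exceptional}}X^{2\theta_j}\Big|\sum_{n\ge1}a_n\rho_{j\infty}(n)\Big|^2 .
\]
This does not depend on the basis. Write $\mathcal K^\pm_{q,\mathfrak a}(a,b;\psi)$ for the left side of \eqref{eq:Kuz} summed against $\overline{a_m}b_n$.

\begin{lemma}\label{lem:DI}
Let $\psi$ be inert and supported on $x\asymp1/X$, where $1\le X\le T^{O(1)}$. Let $a$ and $b$ be supported on integers $\asymp K_1$ and $\asymp K_2$ respectively, and put
\[
\mathcal R=(1+K_1/q)^{1/2}(1+K_2/q)^{1/2}\|a\|\|b\| .
\]
Then
\begin{equation}\label{eq:DIupper}
\mathcal K^\pm_{q,\mathfrak a}(a,b;\psi)\lle E_q(a;X)^{1/2}E_q(b;X)^{1/2}+\mathcal R .
\end{equation}
Suppose moreover that $a=b$ and $\psi(x)=\Psi(Xx)$, where $\Psi\ge0$ is a fixed nonzero bump function, and that $X$ is sufficiently large. Then
\begin{equation}\label{eq:DIlower}
\Re\mathcal K^+_{q,\infty}(a,a;\psi)\ge c_\Psi E_q(a;X)-O(T^\varepsilon\mathcal R)
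\end{equation}
with a constant $c_\Psi>0$.
\end{lemma}

\begin{proof}
The standard bounds for Bessel transforms (\cite[Lemma 7.1]{DI}, \cite[\S2]{BHM}) give $\psi^\pm(t)\lle(1+|t|)^{-3}$ for real $t$. They give the same bound in terms of the weight for holomorphic forms, and $\psi^\pm(i\theta)\lle X^{2\theta}$. By the spectral large sieve \cite[Theorem 2]{DI}, at either cusp we have
\[
\sum_{|t_j|\le Y}\frac1{\cosh\pi t_j}\Big|\sum_{n\asymp K}a_n\rho_{j\mathfrak a}(\pm n)\Big|^2\lle(Y^2+K/q)\|a\|^2\qquad(Y\ge1),
\]
and likewise for the Eisenstein and holomorphic spectra. So everything except the exceptional forms contributes $\lle\mathcal R$. The Fricke involution and the reflection $z\mapsto-\bar z$ are isometries commuting with the Laplacian. Hence $E_q(b;X)$ is unchanged if $\rho_{j\infty}(n)$ is replaced by $\rho_{j\mathfrak a}(\pm n)$, and Cauchy--Schwarz gives \eqref{eq:DIupper}.

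For small $x$ and $|\nu|\le1/2$, the power series of $J_\nu$ gives $-\partial_\nu J_\nu(x)\asymp x^\nu\log(1/x)$. Integrating over $|\nu|\le2\theta$, we find that
\[
J_{-2\theta}(x)-J_{2\theta}(x)\gg x^{-2\theta}-x^{2\theta}\gg\theta x^{-2\theta}.
\]
Thus $\psi^+(i\theta)\gg X^{2\theta}$ uniformly for $0<\theta\le1/4$, which gives \eqref{eq:DIlower}.
\end{proof}

\subsection{The exceptional spectrum}
Let $\mathcal N(q)$ be the set of Maass newforms of level $q$ and trivial character with exceptional spectral parameter $i\theta_f$. For a given $1\le X\le T^{O(1)}$ define
\[
\mathcal E(Q,H)=\sum_{q\le Q}\frac1q\sum_{f\in\mathcal N(q)}X^{2\theta_f}\int_{-H}^H|L(1/2+iv,f)|^4\dd v .
\]
We need two facts about $f\in\mathcal N(q^*)$, where $q^*\mid q$ and $f$ is $L^2$-normalized on $\Gamma_0(q)\backslash\mathbb H$. First, by \cite{Iwa,HoL},
\begin{equation}\label{eq:rho}
q^{-1-\varepsilon}\ll|\rho_f(1)|^2\ll q^{-1+\varepsilon}.
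\end{equation}
Second, by \cite[\S5]{BM}, the space spanned by the forms $f(dz)$ with $d\mid q/q^*$ has an orthonormal basis
\begin{equation}\label{eq:basis}
f^{(g)}(z)=\sum_{d\mid g}\xi_g(d)f(dz)\quad(g\mid q/q^*),\qquad\xi_g(d)\ll g^\varepsilon .
\end{equation}

\begin{lemma}\label{lem:old}
Let $b\le T^{O(1)}$ be a positive integer. For each $q\le Q$ let $a^{(q)}_n=\tau(bn)w_q(n)$, where the $w_q$ are uniformly inert and supported on $n\asymp K$. Then
\[
\sum_{q\le Q}E_q(a^{(q)};X)\lle K\big(1+\mathcal E(Q,T^\varepsilon)\big).
\]
\end{lemma}

\begin{proof}
We use the basis \eqref{eq:basis}, for which
\begin{equation}\label{eq:oldsum}
\sum_na^{(q)}_n\rho_{f^{(g)}}(n)=\rho_f(1)\sum_{d\mid g}\xi_g(d)\sqrt d\sum_n\tau(bdn)\lambda_f(n)w_q(dn).
\end{equation}
Let $\chi_0$ be the principal character modulo $q^*$. Comparing Euler factors gives
\[
\sum_n\frac{\tau(bdn)\lambda_f(n)}{n^s}=\frac{L(s,f)^2}{L(2s,\chi_0)}\prod_{p^\nu\|bd}\Big(1+\frac{\nu L_p(s,f)^{-1}}{1-\chi_0(p)p^{-2s}}\Big).
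\]
The factor multiplying $L(s,f)^2$ is holomorphic for $\Re s\ge1/2$ and is $\ll(T|s|)^\varepsilon$ there. By Mellin inversion on $\Re s=1/2$ and \eqref{eq:rho}, the sum \eqref{eq:oldsum} is, up to a negligible error,
\[
\lle\Big(\frac Kq\Big)^{1/2}\int_{|v|\le T^\varepsilon}|L(1/2+iv,f)|^2\dd v .
\]
We square, apply Cauchy--Schwarz to the integral, and sum over $g$, $f$ and $q$. The lemma follows because $\sum_{q\le Q,\ q^*\mid q}\tau(q)/q\lle1/q^*$.
\end{proof}

\begin{proposition}\label{prop:exc}
For $1\le Q,X\le T^{O(1)}$, we have $\mathcal E(Q,T^\varepsilon)\lle Q+X$.
\end{proposition}

\begin{proof}
Since $\mathcal E$ increases with $X$, we may assume that $X\ge Q$ and that $X$ is large. Fix $\eta>0$, and let $\varepsilon$ be small in terms of $\eta$. We claim that for all $1\le Q\le X$,
\begin{equation}\label{eq:rec}
\mathcal E(Q,T^\varepsilon)\lle XT^{2\eta}+\mathcal E(QT^{-\eta},T^\varepsilon),
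\end{equation}
where the $\varepsilon$ on the right may be a bounded multiple of that on the left. After $O(1/\eta)$ iterations the last sum is empty. The number of iterations does not depend on $\varepsilon$, and $\eta$ is arbitrary, so \eqref{eq:rec} implies the proposition.

Let $f\in\mathcal N(q)$ with $q\le Q$, and let $|v|\le T^\varepsilon$. The function
\[
L(s,f)^2=L(2s,\chi_0)\sum_n\tau(n)\lambda_f(n)n^{-s}
\]
has analytic conductor $\lle Q^2$ at $s=1/2+iv$. The approximate functional equation and a smooth dyadic partition give, up to a negligible error,
\[
|L(1/2+iv,f)|^4\lle\sum_{\substack{K\le QT^\varepsilon\\\text{dyadic}}}\frac1K\int_{|y|\le T^\varepsilon}\Big|\sum_na_n\lambda_f(n)\Big|^2\dd y,\qquad a_n=\tau(n)w(n/K)n^{iy},
\]
with a fixed bump function $w$.

Put $Q_1=XT^{2\eta}$. There are $\gg Q_1/q$ multiples $q_1\sim Q_1$ of $q$. For each of them, $f$ can be normalized and completed to an orthonormal basis of level $q_1$. So the lower bound in \eqref{eq:rho} gives
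\begin{equation}\label{eq:inflate}
\mathcal E(Q,T^\varepsilon)\lle1+\sup_{K,y}\frac1K\sum_{q_1}\Psi\Big(\frac{q_1}{Q_1}\Big)E_{q_1}(a;X),
\end{equation}
where $\Psi\ge0$ is smooth, supported on $[1/2,3]$ and equal to $1$ on $[1,2]$. Let $\psi(x)=\Psi(Xx)$. By \eqref{eq:DIlower}, the sum over $q_1$ is $\lle Q_1K+|\Sigma|$, where
\[
\Sigma=\sum_{q_1}\sum_c\Psi\Big(\frac{q_1}{Q_1}\Big)\sum_{m,n}\overline{a_m}a_n\frac{S(m,n;cq_1)}{cq_1}\psi\Big(\frac{4\pi\sqrt{mn}}{cq_1}\Big).
\]

Here $c\asymp KX/Q_1$, so we may restrict to $c\le QT^{-\eta}$. We now regard $c$ as the level. If $x$ denotes the argument of $\psi$, then $q_1=4\pi\sqrt{mn}/(cx)$. Mellin inversion of $\Psi(q_1/Q_1)$ therefore gives
\[
\Sigma=\frac1{2\pi}\int_{\mathbb R}\widetilde\Psi(i\xi)\sum_{c\le QT^{-\eta}}\Big(\frac{cQ_1}{4\pi}\Big)^{i\xi}\mathcal K^+_{c,\infty}\big(a_mm^{i\xi/2},\,a_nn^{-i\xi/2};\,\psi(x)x^{i\xi}\big)\dd\xi .
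\]
The range $|\xi|>T^\varepsilon$ is negligible. On the rest we apply \eqref{eq:DIupper}, Cauchy--Schwarz in $c$, and Lemma \ref{lem:old}. This gives
\[
\Sigma\lle K\,\mathcal E(QT^{-\eta},T^\varepsilon)+K(Q+K).
\]
Since $K\lle Q\le X$, inserting this in \eqref{eq:inflate} proves \eqref{eq:rec}.
\end{proof}

\subsection{Choice of the test function}
\begin{lemma}\label{lem:test}
Let $H(t)$ be inert and supported on $t\asymp T$, and let $A>0$. There is an inert function $w$ supported on $x\asymp T$ such that $\psi(x)=xw(x)$ satisfies
\[
\psi^-(t)=H(t)+O\big(T^{-A}(1+t)^{-A}\big)\qquad(t\ge0).
\]
If $H$ is inert in further variables, then so is $w$.
\end{lemma}

\begin{proof}
Let $w$ be inert and supported on $x\asymp T$, and put $F(y)=\int w(x)\cos(xy)\dd x$. The formula $\cosh(\pi t)K_{2it}(x)=\int_0^\infty\cos(x\sinh u)\cos(2tu)\dd u$ gives
\[
\psi^-(t)=\int_{\mathbb R}F(\sinh u)e^{2itu}\dd u .
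\]
We have $F^{(j)}(y)\ll_{j,k}T^{j+1+\varepsilon}(1+T^{1-\varepsilon}|y|)^{-k}$. By Taylor's formula,
\[
F(\sinh u)=F(u)+\sum_{j\ge1}\ \sum_{3j\le k\le J}c_{jk}u^kF^{(j)}(u)+r(u),
\]
with absolute constants $c_{jk}$. If $J$ is large, then $\|r^{(i)}\|_1\ll T^{-A}$ for $i\le A+1$. For $t\ge0$, the transform of $F$ is $\pi w(2t)$, and that of $u^kF^{(j)}(u)$ is a constant times $(x^jw)^{(k)}(2t)$. So, up to an admissible error,
\[
\psi^-(t)=\pi(w+\mathcal Dw)(2t),
\]
where $\mathcal D$ is a linear differential operator such that $T^2\mathcal Dw$ is inert. We take $w=\pi^{-1}\sum_{0\le i\le J}(-\mathcal D)^iH(\cdot/2)$.
\end{proof}

\section{Bounding the fifth moment}\label{sec:fifth}
\subsection{Initial setup}
We reduce Theorem \ref{thm:fifth} to the following estimate.

\begin{proposition}\label{prop:Kl}
Let $M\lle T$, $N_1,N_2\lle T^2$ and $C=\sqrt{MN_1N_2}/T$. For $\ell\sim M$ let $w_\ell(n_1,n_2,c)$ be uniformly inert and supported on $n_i\asymp N_i$, $c\asymp C$. Then
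\[
\mathcal I:=\sum_{\ell\sim M}\Big|\sum_{n_1,n_2,c}\tau(n_1)\tau(n_2)S(\ell n_1,-n_2;c)w_\ell(n_1,n_2,c)\Big|\lle MN_1N_2 .
\]
\end{proposition}

For $\kappa\in\{0,1\}$ put
\[
G_\kappa(u,t)=\pi^{-u}\prod_\pm\frac{\Gamma(\frac{1/2+u+\kappa\pm it}2)}{\Gamma(\frac{1/2+\kappa\pm it}2)}.
\]
For $t\asymp T$ and $|u|\le T^\varepsilon$, Stirling's formula gives $G_\kappa(u,t)=(t/2\pi)^u(1+O(T^{-2+\varepsilon}))$. Define
\begin{align*}
V_1(m,t)&=\frac1{\pi i}\int_{(1)}G_0(u,t)m^{-u}e^{u^2}\frac{\mathrm du}u,&
S_1(\phi)&=\sum_m\frac{\lambda_\phi(m)}{\sqrt m}V_1(m,t_\phi),\\
V_2(n,t)&=\frac1{\pi i}\int_{(1)}\zeta(1+2u)G_0(u,t)^2n^{-u}e^{u^2}\frac{\mathrm du}u,&
S_2(\phi)&=\sum_n\frac{\tau(n)\lambda_\phi(n)}{\sqrt n}V_2(n,t_\phi).
\end{align*}
For $t\asymp T$ these weights decay rapidly beyond $m=T^{1+\varepsilon}$ and $n=T^{2+\varepsilon}$, and they are inert after smooth dyadic localization.

For even $\phi$ the approximate functional equation gives $S_1=L(1/2,\phi)$ and $S_2=L(1/2,\phi)^2$. For odd $\phi$, the sum $S_2$ formed with $G_1$ in place of $G_0$ equals $L(1/2,\phi)^2=0$. Hence
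\[
S_2(\phi)=\frac1{\pi i}\int_{(\varepsilon)}L(1/2+u,\phi)^2\big(G_0(u,t_\phi)^2-G_1(u,t_\phi)^2\big)e^{u^2}\frac{\mathrm du}u\lle T^{-1}
\]
by the convexity bound, which also gives $S_1(\phi)\lle T^{1/2}$. For the Eisenstein series $E_t$, with Hecke eigenvalues $\sum_{ab=n}(a/b)^{it}$, we have $S_1S_2^2=|\zeta(1/2+it)|^{10}$ up to a negligible error.

Let $\epsilon_\phi=\pm1$ be the parity of $\phi$, let $\omega_\phi=|\rho_\phi(1)|^2/\cosh\pi t_\phi=t_\phi^{o(1)}$, and let $\Psi$ be as in \eqref{eq:inflate}. Put
\[
\mathcal M=\sum_\phi\epsilon_\phi\omega_\phi\Psi\Big(\frac{t_\phi}T\Big)S_1(\phi)S_2(\phi)^2+\frac1\pi\int_{\mathbb R}\Psi\Big(\frac{|t|}T\Big)\frac{S_1(E_t)S_2(E_t)^2}{|\zeta(1+2it)|^2}\dd t .
\]
The odd forms contribute $\lle T^{1/2}$. The integral is $\lle T^2$, by Weyl's bound and the fourth moment of $\zeta$. Since $L(1/2,\phi)\ge0$, it suffices to prove $\mathcal M\lle T^2$.

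The Hecke relation and the identity $\tau(gn)=\sum_{b\mid(g,n)}\mu(b)\tau(g/b)\tau(n/b)$ give
\[
S_1S_2=\sum_{a,b}\frac{\tau(a)\mu(b)}{ab}\sum_{\ell\equiv0\,(b)}\sum_{n_1}\frac{\tau(n_1)\lambda(\ell n_1)}{\sqrt{\ell n_1}}V_1(a\ell,t)V_2(ab^2n_1,t).
\]
The sum over $a,b$ costs a factor $T^\varepsilon$. Fix $a$ and $b$, restrict to $\ell\sim M$, and localize smoothly to $n_1\asymp N_1$ and $n_2\asymp N_2$, where $n_2$ is the variable in the second factor $S_2$. We are left with the spectral side of \eqref{eq:Kuz} for $q=1$ and the indices $\ell n_1$ and $-n_2$. Its weight is inert in $t$, $n_1$ and $n_2$.

There are no exceptional forms of level one, so Lemma \ref{lem:test} allows us to replace this weight by $\psi^-$ with a negligible error. By \eqref{eq:Kuz}, the spectral sum multiplied by $(\ell n_1n_2)^{-1/2}$ then equals
\[
4\pi\sum_c\frac{S(\ell n_1,-n_2;c)}{c^2}\,w\Big(\frac{4\pi\sqrt{\ell n_1n_2}}c;n_1,n_2\Big),
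\]
where $w$ is inert and forces $c\asymp C$. So Proposition \ref{prop:Kl} bounds each piece of $\mathcal M$ by $C^{-2}MN_1N_2T^\varepsilon=T^{2+\varepsilon}$, as required.

\subsection{Voronoi summation}
We begin the proof of Proposition \ref{prop:Kl}. For $(x,c)=1$ and $F\in\mathcal C_c^\infty(0,\infty)$, the Voronoi formula \cite[\S4.5]{IK} is
\begin{multline*}
\sum_n\tau(n)e\Big(\frac{xn}c\Big)F(n)=\frac1c\int_0^\infty(\log y+2\gamma_0-2\log c)F(y)\dd y\\
+\frac1c\sum_{k\ne0}\tau(|k|)e\Big(-\frac{\bar xk}c\Big)\int_0^\infty F(y)\mathcal J_{\operatorname{sgn}k}\Big(\frac{4\pi\sqrt{|k|y}}c\Big)\dd y,
\end{multline*}
where $\gamma_0$ is Euler's constant, $\mathcal J_+=-2\pi Y_0$ and $\mathcal J_-=4K_0$.

Fix $\ell$ and $c$. Put $g=(\ell,c)$, $\ell=g\ell'$ and $c=gc'$, so that
\[
S(\ell n_1,-n_2;c)=\sideset{}{^*}\sum_{x\bmod c}e\Big(\frac{x\ell'n_1}{c'}-\frac{\bar xn_2}c\Big).
\]
We apply the Voronoi formula to $n_1$ modulo $c'$ and to $n_2$ modulo $c$.

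Consider first the part containing at least one main term. By inclusion--exclusion it consists of three pieces: the main term in $n_1$ with the original sum over $n_2$, the main term in $n_2$ with the original sum over $n_1$, and the product of both main terms. The main terms do not depend on $x$. In the three pieces the sum over $x$ is therefore a Ramanujan sum, bounded by $(n_2,c)$, $g\,(n_1,c)$ and $c$ respectively. Since $\sum_{n\le N}(n,c)\le N\tau(c)$, each piece is $\lle N_1N_2g/c$. The total contribution to $\mathcal I$ is
\[
\lle N_1N_2\sum_{\ell\sim M}\sum_{c\asymp C}\frac{(\ell,c)}c\lle MN_1N_2 .
\]

The remaining part is
\begin{equation}\label{eq:dual}
\frac{N_1N_2}{cc'}\sum_{k_1,k_2\ne0}\tau(|k_1|)\tau(|k_2|)\,\mathfrak S\,w^*_\ell(k_1,k_2,c),\qquad
\mathfrak S=\sideset{}{^*}\sum_{x\bmod c}e\Big(-\frac{\overline{x\ell'}k_1}{c'}+\frac{xk_2}c\Big),
\end{equation}
where
\[
w_\ell^*=\frac1{N_1N_2}\iint w_\ell(y_1,y_2,c)\,\mathcal J_{\operatorname{sgn}k_1}\Big(\frac{4\pi g\sqrt{|k_1|y_1}}c\Big)\mathcal J_{\operatorname{sgn}k_2}\Big(\frac{4\pi\sqrt{|k_2|y_2}}c\Big)\dd y_1\dd y_2 .
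\]
By repeated integration by parts we may restrict, with a negligible error, to
\begin{equation}\label{eq:krange}
|k_1|\lle\frac{C^2}{g^2N_1},\qquad|k_2|\lle\frac{C^2}{N_2}.
\end{equation}
In this range the arguments of the Bessel functions are $\lle1$. Since $z^j\mathcal J_\pm^{(j)}(z)\ll_j(1+|\log z|)(1+z)^j$, the function $w_\ell^*$ is inert after smooth dyadic localization of $k_1$ and $k_2$.

\subsection{Simplifying the exponential sum}
We detect the condition $(x,g)=1$ by $\sum_{g_1\mid(x,g)}\mu(g_1)$. Write $g=g_1g_2$ and $x=g_1y$. Then $(g_1,c')=1$, and $y$ runs modulo $g_2c'$ subject to $(y,c')=1$. Summing over the $g_2$ values of $y$ in each class modulo $c'$, we obtain
\[
\mathfrak S=\sum_{\substack{g_1g_2=g,\ g_2\mid k_2\\(g_1,c')=1}}\mu(g_1)\,g_2\,S\big(-k_1\overline{g_1\ell'},\,k_2/g_2;\,c'\big).
\]
Put $q=g_1\ell'=\ell/g_2$. The conditions $(\ell',c')=(g_1,c')=1$ say exactly that $(q,c')=1$. So these are the Kloosterman sums for the cusps $\infty$ and $0$ of $\Gamma_0(q)$.

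Fix $g_1$, $g_2$ and the signs of $k_1,k_2$. Localize $m=|k_1|\asymp K_1$ and $n=|k_2|/g_2\asymp K_2$, and put
\[
Q=\frac M{g_2},\qquad X=\frac{C\sqrt Q}{g\sqrt{K_1K_2}}.
\]
Then $q\sim Q$ and $\sqrt{mn}/(c'\sqrt q)\asymp1/X$. From \eqref{eq:krange}, $C^2=MN_1N_2/T^2$ and $N_i\lle T^2$, we get
\begin{equation}\label{eq:sizes}
K_1,K_2\lle Q,\qquad\frac1X\lle\frac C{\sqrt{MN_1N_2}}=\frac1T .
\end{equation}
Since $Q\le M\lle T$, it follows that $Q\lle X$.

\subsection{Proof of Proposition \ref{prop:Kl}}
We regard the weight in \eqref{eq:dual} as an inert function of $m$, $n$ and $4\pi\sqrt{mn}/(c'\sqrt q)$, and separate these variables by Mellin inversion at the cost of $T^\varepsilon$. Note that $cc'\asymp C^2/g$ and $c'\sqrt q\asymp C\sqrt Q/g$. So the chosen $g_1,g_2,K_1,K_2$ contribute to $\mathcal I$ at most
\begin{equation}\label{eq:last}
T^\varepsilon\,\frac{gN_1N_2}{C^2}\cdot g_2\cdot\frac{C\sqrt Q}g\sum_{q\sim Q}\big|\mathcal K^\pm_{q,0}(a^{(q)},b^{(q)};\psi_q)\big| .
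\end{equation}
Here $a^{(q)}_m=\tau(m)w_{1,q}(m)$ and $b^{(q)}_n=\tau(g_2n)w_{2,q}(n)$. The functions $w_{1,q}$, $w_{2,q}$ and $\psi_q$ are uniformly inert, and are supported on arguments of size $K_1$, $K_2$ and $1/X$ respectively.

We apply \eqref{eq:DIupper}, Cauchy--Schwarz in $q$, Lemma \ref{lem:old} and Proposition \ref{prop:exc}. By \eqref{eq:sizes}, the sum over $q$ is
\[
\lle\sqrt{K_1K_2}\,(Q+X)\lle\sqrt{K_1K_2}\,X=\frac{C\sqrt Q}g .
\]
Hence \eqref{eq:last} is
\[
\lle\frac{g_2QN_1N_2}g=\frac{MN_1N_2}{g_1g_2}.
\]
Summing over $g_1,g_2\le2M$ and the dyadic parameters gives $\mathcal I\lle MN_1N_2$. This proves Proposition \ref{prop:Kl}, and with it Theorem \ref{thm:fifth}.\qed

\end{document}
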